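\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{note}{Note}
\newtheorem*{notation}{Notation for this section}

\title{Total Coloring through Edge Coloring: Hadwiger's Conjecture on Total Graphs and Goldberg's Conjecture up to a Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The total graph $T(G)$ of a multigraph $G$ has the vertices and edges of $G$ as its vertices, two of them being joined if they are adjacent or incident in $G$. Its chromatic number is the total chromatic number $\chi''(G)$. Write $\Delta$, $\mu$ and $\chi'$ for the maximum degree, the maximum edge multiplicity and the chromatic index. We prove three results.
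\smallskip

\noindent 1. {\itshape Hadwiger's conjecture for total graphs:} For every simple graph $G$, the graph $T(G)$ has a clique minor of order $\chi(T(G))$. This solves a problem of Basavaraju, Chandran, Francis and Naskar.
\smallskip

\noindent 2. {\itshape Goldberg's conjecture up to a constant:} Goldberg conjectured in 1984 that $\chi''=\chi'$ for every multigraph with $\chi'\ge\Delta+3$. We prove this equality with $3$ replaced by an absolute constant: every multigraph satisfies $\chi''\le\max\{\chi',\Delta+21000\}$. This is an analogue of the Goldberg--Seymour theorem for total coloring.
\smallskip

\noindent 3. {\itshape The Total Coloring Conjecture for multiplicity at least three:} Every multigraph satisfies $\chi''\le\max\{\chi',\Delta+\lceil\mu/3\rceil+3\}$. Hence the conjectured bound $\chi''\le\Delta+\mu+1$ holds whenever $\mu\ge3$. For $\mu\ge5$ we get the sharp bound $\chi''\le\Delta+\mu$.
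\end{abstract}

\section{Introduction}

\subsection{Total coloring of graphs and multigraphs}

Multigraphs in this paper are finite and have no loops. A \emph{graph} is a multigraph without parallel edges. We write $\Delta(G)$ for the maximum degree of a multigraph $G$, $\mu(G)$ for the largest number of edges joining two vertices, and $\chi'(G)$ for the chromatic index. For $A\subseteq V(G)$, let $e(A)$ count the edges with both ends in $A$, and let $d(A)$ count those with exactly one end in $A$. A set is \emph{odd} if its size is odd. All edge colorings are proper, and a color is \emph{missing} at a vertex if no edge at that vertex has it. We put $[k]=\{1,\dots,k\}$.

The chromatic index is by now well understood. Vizing's theorem gives $\Delta(G)\le\chi'(G)\le\Delta(G)+\mu(G)$; see \cite{sstf}. A second lower bound on $\chi'(G)$ is the \emph{density} $\rho(G)$, the maximum of $2e(A)/(|A|-1)$ over odd sets $A$ with $|A|\ge3$ (or $0$ if there is no such set). Chen, Jing and Zang \cite{cjz} proved the following conjecture of Goldberg and Seymour.

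\begin{thm}[Goldberg--Seymour theorem]\label{gs}
Every multigraph $G$ satisfies $\chi'(G)\le\max\{\Delta(G)+1,\lceil\rho(G)\rceil\}$.
\end{thm}

Much less is known when the vertices have to be colored too. The \emph{total graph} $T(G)$ has vertex set $V(G)\cup E(G)$, and two of its vertices are joined if they are adjacent or incident in $G$. A proper vertex coloring of $T(G)$ is a \emph{total coloring} of $G$, and $\chi''(G)=\chi(T(G))$. The proposed counterpart of Vizing's theorem goes back to Behzad \cite{behzad} and Vizing \cite{vizing}.

\begin{conj}[Total Coloring Conjecture, or TCC]\label{tcc}
Every multigraph $G$ satisfies $\chi''(G)\le\Delta(G)+\mu(G)+1$.
\end{conj}

For graphs, TCC asks for $\Delta+2$ colors, and the statement that $\Delta+3$ colors suffice is called \emph{weak TCC}. Molloy and Reed \cite{mr} showed that $\Delta+10^{26}$ colors suffice for graphs of large maximum degree. We shall use the following special cases.

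\begin{thm}\label{small}
TCC holds for complete graphs \cite{bcc} and for graphs of maximum degree at most $5$ \cite{rosenfeld,vijay,kos4,kos5}. If $\Delta(G)\in\{6,7\}$, then $\chi''(G)\le\lfloor 3\Delta(G)/2\rfloor=\Delta(G)+3$ \cite{kosshannon}.
\end{thm}

The proposed counterpart of Theorem~\ref{gs} is due to Goldberg \cite{goldberg}. It predicts that once the chromatic index is a little above the maximum degree, the vertices can be colored at no extra cost.

\begin{conj}[Goldberg's conjecture]\label{gold}
If a multigraph $G$ has $\chi'(G)\ge\Delta(G)+3$, then $\chi''(G)=\chi'(G)$.
\end{conj}

Goldberg observed that for edge-chromatic critical multigraphs this follows from Theorem~\ref{gs}. Kayll \cite{kayll} proved that the total chromatic number of a multigraph is asymptotic to its fractional relaxation. The strongest exact result we know of is the following, which needs more colors than vertices.

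\begin{thm}[Cao, Chen and Jing \cite{ccj}]\label{ccj}
If $\chi'(G)\ge\max\{\Delta(G)+2,|V(G)|+1\}$, then $\chi''(G)=\chi'(G)$.
\end{thm}

\subsection{Hadwiger's conjecture and total graphs}

A \emph{clique minor of order $t$} in a graph is a family of $t$ disjoint, connected, pairwise adjacent vertex sets, called \emph{branch sets}. Let $\eta(H)$ be the largest order of a clique minor in $H$. Hadwiger's conjecture \cite{had} is the inequality $\chi(H)\le\eta(H)$. A counterexample to the general statement has recently been announced \cite{openai}, so it is natural to ask which classes of graphs satisfy it. Reed and Seymour \cite{rs} proved it for line graphs.

Basavaraju, Chandran, Francis and Naskar \cite{bcfn} posed the problem for total graphs of simple graphs, as a relaxation of TCC. They proved the inequality for $T(G)$ when $G$ has sufficiently high connectivity. They also showed that it follows from weak TCC on any class closed under subgraphs, and they proved weak TCC for $5$-colorable graphs.

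\subsection{Our contribution to Hadwiger's conjecture}

In Theorem~\ref{hadwiger} we solve their problem in full:
\begin{center}
\textit{Hadwiger's conjecture holds for the total graph of every simple graph.}
\end{center}
The proof does not go through weak TCC. We show that a minimal counterexample $G$ has $\chi''(G)=\Delta(G)+4$ and $\chi'(G)=\Delta(G)+1$. We then find a clique minor of order $\Delta(G)+4$ in the total graph of an edge-chromatic critical subgraph. Our branch sets combine two ideas from \cite{bcfn}: edge-disjoint spanning trees, and a branch set made of vertices together with a single edge.

\subsection{Our contributions to total coloring}

Our main coloring result is Theorem~\ref{main}:
\begin{center}
\textit{Every multigraph satisfies $\chi''\le\max\{\chi',\ \Delta+21000\}$.}
\end{center}
Thus Conjecture~\ref{gold} is true with $3$ replaced by an absolute constant. Unlike Theorem~\ref{ccj}, this puts no restriction on the number of vertices. Above the threshold, the total chromatic number is exactly $\lceil\rho\rceil$. For small multiplicity, Theorem~\ref{mult} gives a better threshold:
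\begin{center}
\textit{Every multigraph satisfies $\chi''\le\max\{\chi',\ \Delta+\lceil\mu/3\rceil+3\}$.}
\end{center}
This proves Conjecture~\ref{tcc} for every multigraph with $\mu\ge3$.

Both proofs contract the dense odd sets of $G$. The contracted multigraph can be edge colored with some colors to spare. The price is that each contracted vertex must supply a separate missing color for every vertex that it represents, and adjacent vertices of $G$ must get different ones. Section~\ref{sec:missing} shows how three spare colors let us prescribe one missing color at each vertex. Section~\ref{sec:mult} carries out the contraction, and shows that one prescribed color is enough for Theorem~\ref{mult}. Section~\ref{sec:had} treats Hadwiger's conjecture. In Section~\ref{sec:main} we use random Kempe switches to color all but a bounded number of the vertices in each contracted set, and so prove Theorem~\ref{main}.

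\begin{rem}
Several ingredients have antecedents. Uncoloring conflicting edges and finishing them with fresh colors is a standard approach to total coloring, used for example in \cite{mr}. Shrinking odd sets is classical in edge coloring \cite{seymour,sstf}. Cao, Chen and Jing \cite{ccj} color the vertices of a dense set with its distinct missing colors, and they suggest extending such colorings across the boundary of the set. Repeated halving by the Local Lemma is a technique of Alon \cite{alon}. Kempe switches along pairings of the colors have also been used to control missing colors by Gajjala and Khan \cite{gk}, for weighted edge coloring.
\end{rem}

\begin{note}
We prove neither TCC nor weak TCC for simple graphs. For $\mu=1$, Theorem~\ref{mult} gives $\chi''\le\Delta+4$, a bound also claimed in the preprint \cite{hhj}. For us it is a step towards Theorem~\ref{hadwiger}, and nothing from that preprint is used.
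\end{note}

\section{Prescribed missing colors}\label{sec:missing}

We shall recolor along many alternating paths at once. The first lemma chooses these paths so that they do not interfere with one another. A \emph{leaf} of a rooted forest is a node without children.

\begin{lem}\label{forest}
Let $F$ be a finite rooted forest in which every node has zero or two children. Let some disjoint pairs of nodes be given, and call the two nodes of a pair \emph{mates}. Then we can choose a downward path from each root, possibly a single node, with the following property. If $Z$ is the set of all nodes on the chosen paths, then a node of $Z$ is the last node of its path if and only if it is a leaf or has a mate in $Z$.
\end{lem}

\begin{proof}
We use induction on the number of nodes, the empty forest being trivial. A nonempty forest of this kind has more leaves than non-leaves. So some leaf $\ell$ is not the mate of a non-leaf. Putting $\ell$ into $Z$ therefore does not affect the required condition at any other node.

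If $\ell$ is a root, apply induction to $F-\ell$ and add the path consisting of $\ell$ alone. Otherwise let $p$ be the parent of $\ell$. Delete all proper descendants of $p$, together with the pairs involving them, and let $Z'$ be the set given by induction. The condition for $F$ holds at every node of $Z'$ other than $p$. It fails at $p$ only if $p\in Z'$ and $p$ has no mate in $Z'$. In that case we extend the path ending at $p$ by $\ell$.
\end{proof}

\begin{lem}\label{reserve}
Let $\varphi$ be an edge coloring of a multigraph $H$ with colors from a finite set $P$. Let $U\subseteq V(H)$, and let $f:U\to P$ be any function. Then $H$ has an edge coloring $\psi$, using the colors of $P$ and three new colors, such that
\begin{enumerate}
\item[(i)] $f(v)$ is missing at $v$ for every $v\in U$;
\item[(ii)] at each vertex, all but at most one of the colors of $P$ that are missing under $\varphi$ are also missing under $\psi$.
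\end{enumerate}
\end{lem}

\begin{proof}
We process the colors of $P$ one at a time. Some edges will be uncolored. These are oriented, and we call them \emph{arcs}. Initially there are no arcs. The step for a color changes only that color class and the arcs. Between steps we maintain two properties:
\begin{enumerate}
\item[(a)] every vertex has out-degree at most $1$ and in-degree at most $2$;
\item[(b)] if $v$ has an outgoing arc, then $v\in U$ and $f(v)$ has been processed.
\end{enumerate}

Consider the step for a color $\alpha$. Let $M$ be the matching of edges colored $\alpha$, and let $I=f^{-1}(\alpha)$. If $M$ covers $v$, let $v^*$ be the vertex matched to $v$. If in addition $v^*$ has in-degree $2$, call the tails of the two arcs entering $v^*$ the \emph{children} of $v$. In all other cases $v$ has no children.

By (a), the two children of a vertex are distinct, and each vertex is a child of at most one vertex. By (b), no vertex of $I$ is a child. Hence $I$ and its descendants form a rooted forest with root set $I$. Declare $v$ and $v^*$ to be mates whenever both are in the forest, and take paths and $Z$ as in Lemma~\ref{forest}. Now make two changes:
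\begin{itemize}
\item uncolor every edge of $M$ that has an end in $Z$;
\item for each $v\in Z\setminus I$, give the color $\alpha$ to the arc leaving $v$.
\end{itemize}

A newly colored edge joins some $v\in Z\setminus I$ to $p^*$, where $p\in Z$ is the parent of $v$. Since $p$ is not last on its path, $p^*\notin Z$. Different vertices $v\in Z\setminus I$ have different parents, so the newly colored edges form a matching. Any edge of $M$ at $v$ or at $p^*$ has been uncolored, because $v,p\in Z$. Hence the new class of color $\alpha$ is a matching. Moreover it covers no vertex of $I$.

At this point no vertex of $Z$ has an outgoing arc, and we have to orient the edges removed from $M$. First take an edge $vv^*$ with $v\in Z$ and $v^*\notin Z$, and orient it towards $v^*$. If $v$ is a leaf, then $v^*$ had in-degree at most $1$. If $v$ is not a leaf, then it is not last on its path, so one of the two arcs entering $v^*$ has just been colored. In both cases (a) is preserved.

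Next take, one at a time, the edges $vv^*$ of $M$ with both ends in $Z$. Both ends have out-degree $0$. Orient the edge towards $v^*$, and suppose that this gives $v^*$ in-degree $3$. The vertices from which $v^*$ can be reached along arcs form a tree directed towards $v^*$. Reverse the path to $v^*$ from a vertex of in-degree $0$ in this tree. This restores (a), and $v^*$ is the only vertex whose out-degree is increased by the reversal.

Every vertex of $Z\setminus I$ had an outgoing arc before the step. So a vertex that has an outgoing arc after the step either had one before or lies in $I$. In particular, (b) is preserved.

When all colors have been processed, (i) holds. For (ii), suppose that $\alpha$ is missing at $v$ under $\varphi$, but not after the step for $\alpha$. As $M$ does not cover $v$, we have $v\in Z\setminus I$. So $v$ loses its outgoing arc in this step and receives no new one. By (b), the color $f(v)$ was processed earlier, and hence $v$ never has an outgoing arc again. This can therefore happen at most once at $v$.

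It remains to color the arcs with the three new colors. By (a), they form a multigraph of maximum degree at most $3$ in which each component has at most one cycle, possibly of length two. In each component, color the cycle first, if there is one. Then add the other edges one at a time as pendant edges. Each of these meets at most two edges colored before it.
\end{proof}

\section{Multiplicity and total coloring}\label{sec:mult}

\begin{notation}
Let $G$ be a multigraph, and let $s,k,t$ be integers with
\begin{equation}\label{param}
s\ge1,\qquad k\ge\Delta(G)+s,\qquad t\ge\max\{k+1,\chi'(G)\}.
\end{equation}
For $A\subseteq V(G)$, put $g(A)=d(A)+s|A|$. This is the size of the cut at $A$ after a new vertex has been joined to every vertex of $G$ by $s$ parallel edges. So $g$ satisfies the usual inequalities for cuts:
\begin{align}
g(A\cap B)+g(A\cup B)&\le g(A)+g(B),\label{sub}\\
g(A\setminus B)+g(B\setminus A)&\le g(A)+g(B).\label{posi}
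\end{align}
\end{notation}

\begin{defn}[compact set]
An odd set $S\subseteq V(G)$ is \emph{compact} if $g(A)\ge g(S)$ for every odd set $A\subseteq S$.
\end{defn}

Singletons are compact. Fix a partition of $V(G)$ into as few compact sets as possible, and call these sets \emph{parts}. Let $Q$ be obtained from $G$ by identifying each part to a single vertex and deleting the loops. Comparing a part $S$ with one of its singletons gives
\begin{equation}\label{deg}
d(S)+s|S|=g(S)\le\Delta(G)+s\le k.
\end{equation}
For $x\in V(G)$, let $b(x)$ be the number of edges at $x$ that leave the part containing $x$. In each part, choose a vertex with the largest value of $b$, and call it the \emph{leader} of the part.

\begin{lem}\label{quotient}
$\chi'(Q)\le k$.
\end{lem}

\begin{proof}
By \eqref{deg}, $\Delta(Q)\le k-1$. If the lemma is false, then Theorem~\ref{gs} gives an odd number $w\ge3$ of parts that span more than $k(w-1)/2$ edges of $Q$. Let $W$ be their union. The number $g(W)$ is the sum of $g$ over these parts, minus twice the number of edges between them. So by \eqref{deg}, every part $S\subseteq W$ satisfies
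\[
g(W)<g(S)+k(w-1)-k(w-1)=g(S).
\]

Say that a set \emph{splits} a part if it contains some but not all of its vertices. Among the odd subsets of $W$ that minimize $g$, let $A$ split as few parts as possible. Suppose that $A$ splits a part $B$. If $A\cap B$ is odd, then $A\cup B$ is odd, and $g(A\cup B)\le g(A)$ by \eqref{sub} and the compactness of $B$. Otherwise $B\setminus A$ and $A\setminus B$ are odd, and $g(A\setminus B)\le g(A)$ by \eqref{posi} and the compactness of $B$. Either conclusion contradicts the choice of $A$.

So $A$ is a union of parts. It contains more than one part, since $g(A)\le g(W)$, and it is compact by its choice. This contradicts the choice of the partition.
\end{proof}

\begin{lem}\label{lift}
Suppose that there are an edge coloring of $Q$ with colors from $[t]$ and a function $f:V(G)\to[t]$ such that
\begin{enumerate}
\item[(F1)] $f(x)\ne f(y)$ whenever $x$ and $y$ are adjacent and lie in different parts;
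\item[(F2)] $f$ is injective on each part;
\item[(F3)] if $x$ lies in the part $S$, then $f(x)$ is missing at the vertex $S$ of $Q$.
\end{enumerate}
Then $\chi''(G)\le t$.
\end{lem}

\begin{proof}
Color the vertices of $G$ by $f$, and color the edges between parts as in $Q$. It is enough to extend this coloring to the edges inside each part $S$ separately.

Form $G_S$ from $G[S]$ by adding a vertex $z$ and joining it to each $x\in S$ by $b(x)+s$ edges. Of these, $b(x)$ represent the edges of $G$ that leave $S$ at $x$, and the other $s$ are \emph{auxiliary}. By \eqref{param} and \eqref{deg}, $\Delta(G_S)\le k\le t-1$.

We check that $2e(X)\le t(|X|-1)$ for every odd set $X$ in $G_S$. If $z\notin X$, this holds because $\chi'(G)\le t$. If $z\in X$, then $A=S\setminus X$ is odd. Exactly $g(A)$ edges of $G_S$ leave $X$, and $z$ has degree $g(S)\le g(A)$. Hence
\[
2e(X)\le k(|X|-1)+g(S)-g(A)\le t(|X|-1).
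\]

By Theorem~\ref{gs}, $G_S$ has an edge coloring with colors from $[t]$. The edges at $z$ have distinct colors. By (F2) and (F3), we can permute the colors so that each edge representing an edge of $Q$ has its color in $Q$, and one auxiliary edge at each $x\in S$ has the color $f(x)$. The restriction to $G[S]$ is the required extension.
\end{proof}

\begin{thm}\label{mult}
Every multigraph $G$ satisfies
\[
\chi''(G)\le\max\bigl\{\chi'(G),\ \Delta(G)+\lceil\mu(G)/3\rceil+3\bigr\}.
\]
\end{thm}

\begin{proof}
We may assume that $\mu=\mu(G)\ge1$. Let $t$ be the right-hand side, $k=t-3$ and $s=\lceil\mu/3\rceil$, so that \eqref{param} holds. Since $k>\Delta(G)$, we can greedily give each leader $x$ a color $f(x)\in[k]$ so that adjacent leaders have different colors. By Lemmas~\ref{quotient} and~\ref{reserve}, $Q$ has an edge coloring with colors from $[t]$ in which the color of each leader is missing at its part. We extend $f$ greedily, one part at a time, so that (F1)--(F3) hold.

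Let $S=\{x_1,\dots,x_r\}$ be a part with $r\ge3$. Put $b_j=b(x_j)$, and number the vertices so that $x_1$ is the leader and $b_1\ge\dots\ge b_r$. By \eqref{deg}, at least $sr+3$ colors of $[t]$ are missing at $S$. Compactness gives
\[
b_1+\dots+b_r+sr=g(S)\le g(\{x_r\})\le\mu(r-1)+b_r+s,
\]
and so $b_1+\dots+b_{r-1}\le(\mu-s)(r-1)\le2s(r-1)$.

Color $x_2,\dots,x_r$ in this order. Conditions (F1) and (F2) forbid at most $b_j+j-1$ colors for $x_j$. For $2\le j\le r-1$, this number is at most
\[
\frac{2s(r-1)}{j}+j-1\le\max\{s(r-1)+1,\ 2s+r-2\},
\]
because the left-hand side is convex in $j$. For $j=r$ it is at most $2s+r-1$, because $b_r\le b_{r-1}\le2s$. As $(s-1)(r-2)\ge0$, all these bounds are at most $sr+1$. So a missing color is always available, and Lemma~\ref{lift} applies.
\end{proof}

\begin{corol}
TCC holds for every multigraph $G$ with $\mu(G)\ge3$. If $\mu(G)\ge5$, then $\chi''(G)\le\Delta(G)+\mu(G)$, and this bound is attained for each such multiplicity.
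\end{corol}

\begin{proof}
The number $\lceil\mu/3\rceil+3$ is at most $\mu+1$ for $\mu\ge3$, and at most $\mu$ for $\mu\ge5$. Now use Theorem~\ref{mult} and Vizing's theorem. A triangle whose edges have multiplicity $\mu$ has $\chi''\ge3\mu=\Delta+\mu$.
\end{proof}

\section{Critical graphs and Hadwiger's conjecture}\label{sec:had}

All graphs in this section are simple. We write branch sets in $T(G)$ as sets of vertices and edges of $G$.

\begin{defn}[circuit]
A graph with $n\ge1$ vertices is \emph{dense} if it has at least $2n-1$ edges. A \emph{circuit} is a dense graph with no dense proper subgraph.
\end{defn}

A circuit $Y$ has $n\ge5$ vertices and exactly $2n-1$ edges. Nash-Williams' theorem (see \cite{diestel}) says that the edges of a graph with no dense subgraph can be partitioned into two forests. So for every edge $e$ of $Y$, the graph $Y-e$ is the union of two edge-disjoint spanning trees. Also, $Y-y$ is connected for every vertex $y$. Otherwise $Y$ would be the union of two proper subgraphs sharing only $y$, and would have at most $2n-2$ edges.

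\begin{lem}\label{minor}
Let $u$ be a vertex of a graph $G$, and let $Y$ be a circuit in $G-u$. If $G$ has $m\ge1$ edge-disjoint paths from $u$ to $V(Y)$, then $\eta(T(G))\ge m+4$.
\end{lem}

\begin{proof}
Let $P_1,\dots,P_m$ be the paths, each stopped at its first vertex in $Y$. Let $y$ be the last vertex of $P_1$, and let $e$ be an edge of $Y$ at $y$. Split $Y-e$ into spanning trees $F_1$ and $F_2$. The $m+4$ sets
\[
E(P_1),\ \dots,\ E(P_m),\quad E(F_1),\quad E(F_2),\quad V(P_1),\quad (V(Y)\setminus\{y\})\cup\{e\}
\]
are disjoint, and each is connected in $T(G)$.

The sets $E(P_i)$ are adjacent to one another and to $V(P_1)$ at $u$. Every set in the list contains a vertex of $Y$ or an edge with an end in $Y$. So each of $E(F_1)$ and $E(F_2)$ is adjacent to all the other sets. The last set is adjacent to $V(P_1)$ through $e$. It is adjacent to $E(P_i)$ through $e$ if $P_i$ ends at $y$, and through the last vertex of $P_i$ otherwise.
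\end{proof}

A connected graph $K$ is \emph{$\Delta$-critical} if $\Delta(K)=\Delta$, $\chi'(K)=\Delta+1$, and deleting any edge lowers the chromatic index. Call a vertex of $K$ \emph{full} if it has degree $\Delta$, and \emph{low} otherwise. Vizing's adjacency lemma (see \cite{sstf}) says that for every edge $xy$ of $K$, the vertex $x$ has at least $\Delta-d(y)+1$ full neighbors other than $y$. We use two of its consequences:
\begin{enumerate}
\item[(V1)] every vertex has at least two full neighbors;
\item[(V2)] if $y$ is a low neighbor of $x$, then $x$ has at most $d(y)-1$ low neighbors, and $d(x)\ge\Delta+2-d(y)$.
\end{enumerate}

\begin{lem}\label{critical}
If $K$ is $\Delta$-critical and $\Delta\ge8$, then $\eta(T(K))\ge\Delta+4$.
\end{lem}

\begin{proof}
We first find a set in which the full vertices are well connected. By the theorem of Gomory and Hu \cite{gh}, there is a tree on $V(K)$ with the following property: for any two vertices, the two sides of some edge on the tree path between them form a minimum cut separating them in $K$. Consider the family consisting of $V(K)$ and all sides $X$ of tree edges with $d(X)<\Delta$. Let $X$ be inclusion-minimal among the members that contain a full vertex, and let $W$ be the set of full vertices in $X$.

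Any two vertices of $W$ are joined by $\Delta$ edge-disjoint paths in $K$. Otherwise, by Menger's theorem, some edge on the tree path between them gives a cut of size less than $\Delta$. That edge has both ends in $X$, so one of its sides is a proper subset of $X$ containing a full vertex, a contradiction.

Let $S$ be inclusion-minimal subject to $W\subseteq S\subseteq X$ and $d(S)<\Delta$. Each low vertex of $S$ has more than half of its neighbors in $S$, since otherwise it could be removed. Put $w=|W|$. If $W$ consisted of one vertex, then by (V1) each of its neighbors in $S$ would have a neighbor outside $S$, which would give $d(S)\ge\Delta$. So $w\ge2$. Choose $u\in W$ with as many neighbors outside $S$ as possible, and let $c$ be their number.

Let $J=K[S]-u$. If some circuit in $J$ contains a vertex of $W$, then we are done by Lemma~\ref{minor}. Suppose for a contradiction that no circuit in $J$ does.

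Consider the spanning subgraph of $J$ formed by the edges that lie in circuits of $J$. Call the vertex sets of its components \emph{cells}, and let $N$ be the number of cells. Each cell induces a graph with two edge-disjoint spanning trees, which are trivial for a singleton. Indeed, we can build the cell from circuits, each meeting the union of the earlier ones. When a circuit is added, we extend the two current trees to its new vertices using its own two spanning trees, one for each.

At most $2N-2$ edges join different cells. Otherwise these edges, together with the two trees in each cell, would form a dense graph. A circuit in that graph would lie within one cell, and hence within a union of two trees, which is impossible. Taking all cuts in $K$, we obtain
\[
\sum_{B\text{ a cell}}d(B)\le4N-4+d(S\setminus\{u\})\le4N-4+(\Delta-1-c)+(\Delta-c).
\]
Define the \emph{charge} of a cell $B$ to be $d(B)-4$. Each vertex of $W\setminus\{u\}$ is a cell by itself, of charge $\Delta-4$. The remaining cells consist of low vertices, and we call them \emph{low cells}. If $\sigma$ is their total charge, the last inequality becomes
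\begin{equation}\label{charge}
\sigma+2c+(w-2)(\Delta-4)\le\Delta-1.
\end{equation}
A low cell $B$ that is not a singleton has at least five vertices, and $d(B)\ge2|B|$ by (V1). So its charge is at least $|B|+1$. We now contradict \eqref{charge}.
\medskip

\noindent\textbf{Case 1:} Some vertex of $S$ has degree at most $3$.
\smallskip

By (V1), such a vertex $y$ has degree $2$ or $3$. It has at least two neighbors in $S$ and at least two full neighbors, so it has a neighbor $x\in W$. By (V2), $x$ has at least $\Delta-2$ full neighbors. Hence $c\ge\Delta-1-w$.

Let each $y\in S$ of degree at most $3$ take charge $1/(d(y)-1)$ from each of two neighbors in $S$. Then $y$ receives $4-d(y)$. By (V2), every vertex that gives charge has degree at least $\Delta-1\ge7$ and gives at most $1$ in total. So every low cell ends with nonnegative charge. The vertices of $W$ give at most $w$ altogether, and therefore $\sigma\ge-w$. The left-hand side of \eqref{charge} is then at least
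\[
-w+2(\Delta-1-w)+(w-2)(\Delta-4)=2\Delta-8+(w-2)(\Delta-7)\ge\Delta.
\]

\noindent\textbf{Case 2:} Every vertex of $S$ has degree at least $4$.
\smallskip

Now all charges are nonnegative. Let $a$ be the number of low neighbors of $u$ in $S$. Then $a+c\ge\Delta-w+1$. By (V2), each of these $a$ vertices has degree at least $a+1$, so it has charge at least $a-3$ if it forms a cell by itself. Together with the bound for larger cells, this gives $\sigma\ge4$ if $a=4$, and $\sigma\ge a+1$ if $a\ge5$.

If $a\le4$, it follows that $\sigma+2c\ge2(\Delta-w-2)$. The left-hand side of \eqref{charge} is then at least $2\Delta-8+(w-2)(\Delta-6)\ge\Delta$. If $a\ge5$, it is at least $(a+1)+c+(w-2)\ge\Delta$.
\medskip

Both cases contradict \eqref{charge}, which proves the lemma.
\end{proof}

A graph $H$ is \emph{$t$-total-critical} if $\chi''(H)=t$ and deleting any edge lowers $\chi''$. We need two known facts about such graphs.

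\begin{lem}[{\cite[Lemmas 2.2 and 3.3]{bcfn}}]\label{known}
Let $H$ be a connected $t$-total-critical graph. If $t\ge\Delta(H)+2$, then $H$ has no cut-vertex. If $t=\Delta(H)+3$, then $\eta(T(H))\ge t$.
\end{lem}

\begin{thm}\label{hadwiger}
Every simple graph $G$ satisfies $\eta(T(G))\ge\chi(T(G))$.
\end{thm}

\begin{proof}
We may assume that $G$ has an edge. Let $t=\chi''(G)$, and let $H$ be a minimal subgraph of $G$ with $\chi''(H)=t$. Then $H$ is connected and $t$-total-critical. Since $T(H)$ is a subgraph of $T(G)$, it suffices to show that $\eta(T(H))\ge t$. Put $\Delta=\Delta(H)$, and let $u$ have degree $\Delta$ in $H$.

The vertex $u$ and its edges form a clique of order $\Delta+1$ in $T(H)$, which settles the case $t=\Delta+1$. If $t=\Delta+2$, then $H-u$ is connected by Lemma~\ref{known}, and $V(H-u)$ is one more branch set. The case $t=\Delta+3$ is part of Lemma~\ref{known}.

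By Theorem~\ref{mult}, only the case $t=\Delta+4$ remains. Here Theorem~\ref{small} shows that $\Delta\ge8$ and that $H$ is not complete. By Brooks' theorem, $H$ has a proper vertex coloring $f$ with colors from $[\Delta]$. If $\chi'(H)=\Delta$, then Lemma~\ref{reserve} extends $f$ to a total coloring with $\Delta+3$ colors, a contradiction. So $\chi'(H)=\Delta+1$. By Vizing's theorem, a minimal subgraph $K$ of $H$ with $\chi'(K)=\Delta+1$ is $\Delta$-critical. Lemma~\ref{critical} now gives $\eta(T(H))\ge\eta(T(K))\ge\Delta+4$.
\end{proof}

\section{Chromatic index and total coloring}\label{sec:main}

We use two standard probabilistic tools; see \cite{hoeffding,as}. Hoeffding's inequality says that a sum of independent random variables $X_i\in[0,n_i]$ exceeds its mean by at least $\lambda>0$ with probability at most $\exp(-2\lambda^2/\sum_i n_i^2)$. The Local Lemma applies to finitely many events, each determined by some members of a family of independent variables. Suppose that each event has probability at most $q$ and shares variables with at most $D$ events, itself included. If $\mathrm{e}qD\le1$, then with positive probability none of the events occurs. We also use the following theorem.

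\begin{thm}[Haxell \cite{haxell}]\label{haxell}
Let the vertices of a graph of maximum degree at most $D$, where $D\ge1$, be partitioned into classes of size at least $2D$. Then some independent set contains one vertex from each class.
\end{thm}

We have not tried to optimize the constant in the next theorem.

\begin{thm}\label{main}
Every multigraph $G$ satisfies $\chi''(G)\le\max\{\chi'(G),\ \Delta(G)+21000\}$.
\end{thm}

\begin{proof}
Let $t$ be the right-hand side, $k=t-1503$ and $s=19200$. Then \eqref{param} holds. Take the parts, the multigraph $Q$, the numbers $b(x)$ and the leaders as in Section~\ref{sec:mult}. By Lemma~\ref{quotient}, $Q$ has an edge coloring with colors from $[k]$. The other $1503=3\cdot501$ colors of $[t]$ are \emph{spare}. We shall change this coloring and construct $f$ so that Lemma~\ref{lift} applies.

Call a vertex $x$ that is not a leader \emph{light} if $b(x)\le k/100$, and \emph{heavy} otherwise. By \eqref{deg}, the values of $b$ on a part add up to at most $k$. As the leader has the largest value, each part has at most $98$ heavy vertices, and every vertex $x$ other than a leader has $b(x)\le k/2$.

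Choose the integer $\ell$ with $k/8\le2^\ell<k/4$, and fix a set $L\subseteq[k]$ of size $2^\ell$. The construction has three phases. The first two color the light vertices with colors from $L$, without using any spare color. The third deals with the remaining vertices.

To keep track of missing colors, we place \emph{marks} at the vertices of $Q$. A mark at a part $S$ has an \emph{owner}, which is a light vertex of $S$, and a color, which is missing at $S$. Marks at the same part have distinct colors. By \eqref{deg}, we can begin by giving $s$ marks, with colors in $[k]$, to each light vertex.

For two colors $\alpha$ and $\beta$, an \emph{$\{\alpha,\beta\}$-chain} is a component of the spanning subgraph of $Q$ formed by the edges of these colors. The chain \emph{carries} the marks of color $\alpha$ or $\beta$ at its vertices. It is an even cycle, a nontrivial path or a single vertex, and so it carries at most two marks. To \emph{switch} the chain is to interchange $\alpha$ and $\beta$ on its edges and on the marks that it carries. This keeps the edge coloring proper and preserves the stated properties of the marks. Given disjoint pairs of colors, we may switch any collection of their chains simultaneously.
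\medskip

\noindent\textbf{Phase I: moving the marks into $L$.}

\begin{claim}\label{halve}
Let $\Gamma'\subseteq\Gamma\subseteq[k]$ with $|\Gamma'|\ge|\Gamma|/2$. Suppose that each light vertex owns $2m$ marks, all with colors in $\Gamma$. After switching some chains and discarding some marks, each light vertex owns $m$ marks, all with colors in $\Gamma'$.
\end{claim}

\begin{proof}
Pair each color of $\Gamma\setminus\Gamma'$ with a different color of $\Gamma'$, and consider the chains of these pairs. Divide the marks of each owner into $m$ couples. Join two marks if they form a couple or are carried by the same chain. The resulting graph is a union of two matchings, so it is bipartite. Keep the marks on one side of a bipartition and discard the others. We have kept exactly one mark from each couple, and at most one on each chain. Now switch each chain that carries a kept mark whose color is outside $\Gamma'$.
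\end{proof}

Apply Claim~\ref{halve} three times, along nested sets of sizes $k$, $2^{\ell+2}$, $2^{\ell+1}$ and $2^\ell$ that end with $L$. Each light vertex now owns $s/8=2400$ marks, all with colors in $L$.
\medskip

\noindent\textbf{Phase II: separating the marks of adjacent vertices.}
\smallskip

Two marks are \emph{rivals} if their owners are adjacent in $G$ and lie in different parts.

\begin{claim}\label{spread}
By switching chains we can arrange that every mark has a color in $L$ and has at most $1200$ rivals of its own color.
\end{claim}

\begin{proof}
Identify $L$ with $\{0,1\}^\ell$. For $0\le j\le\ell$, call two rivals \emph{$j$-close} if their colors agree in every coordinate greater than $j$, and put
\[
D_j=200\cdot2^j+1000\cdot(3/2)^j.
\]
For $j=\ell,\ell-1,\dots,0$ in turn, we arrange that each mark has at most $D_j$ rivals that are $j$-close to it. The case $j=0$ is the claim. The case $j=\ell$ holds at the start, since a mark has at most $2400\cdot k/100\le192\cdot2^\ell$ rivals.

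Suppose that the statement holds for some $j\ge1$. Pair the colors of $L$ that differ only in coordinate $j$. Switch each chain of each pair independently with probability $1/2$. Only the $j$th coordinates of the marks can change. The new $j$th coordinate of a mark is uniformly distributed, and is determined by the choice for the chain that carries it.

For a mark $p$, let $X_p$ be the number of its $j$-close rivals whose new $j$th coordinate equals that of $p$. We need $X_p\le D_{j-1}$ for every $p$. Condition on the choice for the chain carrying $p$. That chain contributes at most $1$ to $X_p$. The other chains contribute independently. A chain that carries $n_i\le2$ of the $j$-close rivals of $p$ contributes a variable in $[0,n_i]$ with mean $n_i/2$. These means add up to at most $D_j/2$, and $\sum_i n_i^2\le2D_j$. Since $j\ge1$, we have
\[
D_{j-1}-\frac{D_j}{2}-1=\frac{500}{3}\Bigl(\frac32\Bigr)^j-1\ge160\Bigl(\frac32\Bigr)^j
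\qquad\text{and}\qquad D_j+1\le1000\cdot2^j.
\]
Hoeffding's inequality therefore gives
\[
\Pr(X_p>D_{j-1})\le\exp\Bigl(-\frac{160^2(9/4)^j}{D_j}\Bigr)\le\exp\bigl(-25.6\,(9/8)^j\bigr)\le\mathrm{e}^{-25-3j}.
\]

The event $X_p>D_{j-1}$ is determined by the choices for at most $D_j+1$ chains. Each chain carries at most two marks, and being $j$-close rivals is a symmetric relation. So each chain is involved in at most $2(D_j+1)$ of these events. Hence each event shares a choice with at most $2(D_j+1)^2\le2\cdot10^6\cdot4^j$ events. Finally,
\[
\mathrm{e}\cdot\mathrm{e}^{-25-3j}\cdot2\cdot10^6\cdot4^j<1.
\]
By the Local Lemma, some choice of switches avoids all these events. This gives the statement for $j-1$.
\end{proof}

Apply Theorem~\ref{haxell} with $D=1200$ to the graph on the marks in which rivals of the same color are joined, with one class of $2400$ marks for each owner. For each light vertex $x$, let $f(x)$ be the color of its selected mark. Conditions (F1)--(F3) now hold on the light vertices.
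\medskip

\noindent\textbf{Phase III: the remaining vertices.}
\smallskip

Extend $f$ greedily to the leaders, with colors from $[k]$, preserving (F1) and (F2). This is possible because the leader $x$ of a part $S$ has to avoid at most $b(x)+|S|-1<g(S)\le k$ colors.

Apply Lemma~\ref{reserve} with $P=L$ and three spare colors to the spanning subgraph of $Q$ formed by the edges with colors in $L$. At each part whose leader has a color in $L$, we prescribe that color. By Lemma~\ref{reserve}(i), condition (F3) now holds for these leaders. By Lemma~\ref{reserve}(ii) and (F2), it fails for at most one light vertex in each part. Erase the colors of the light vertices for which it fails. Now (F3) holds for every vertex with a color in $L$, and each part has at most $99$ uncolored vertices, none of which is its leader.

Divide $[k]\setminus L$ into $500$ \emph{blocks}, each of size at most $k/500+1$. Color the uncolored vertices one at a time. To a vertex $x$ give a color of $[k]\setminus L$ that preserves (F1) and whose block contains the color of no other vertex in the part of $x$. At most $99$ blocks are excluded, namely one for the leader and $98$ for the other vertices colored in this way. As $k\ge19200$, the number of excluded colors is at most
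\[
\frac k2+99\Bigl(\frac{k}{500}+1\Bigr)<\frac{3k}{4}<k-|L|.
\]
So such a color exists. Now $f$ is defined on all of $V(G)$ and satisfies (F1) and (F2). Moreover, each block contains the color of at most one vertex from each part.

For each block $P$, apply Lemma~\ref{reserve} to the spanning subgraph of $Q$ formed by the edges with colors in $P$, using three spare colors that have not been used before. At each part containing a vertex $x$ with $f(x)\in P$, we prescribe $f(x)$. Our $501$ applications of Lemma~\ref{reserve} involve disjoint sets of edges and disjoint sets of colors. Together they give an edge coloring of $Q$ with $k+3\cdot501=t$ colors for which (F3) holds at every vertex. By Lemma~\ref{lift}, $\chi''(G)\le t$.
\end{proof}

\begin{corol}
If a multigraph $G$ has $\chi'(G)\ge\Delta(G)+\min\{21000,\ \lceil\mu(G)/3\rceil+3\}$, then
\[
\chi''(G)=\chi'(G)=\lceil\rho(G)\rceil.
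\]
\end{corol}

\begin{proof}
We always have $\chi''(G)\ge\chi'(G)\ge\lceil\rho(G)\rceil$. The reverse inequalities follow from Theorems~\ref{mult}, \ref{main} and~\ref{gs}.
\end{proof}

\section{Open problems}

\begin{enumerate}
\item Can the constant in Theorem~\ref{main} be lowered to $4$? Theorem~\ref{mult} shows that it can when $\mu\le3$. Goldberg's value $3$ would imply weak TCC. To see this, take a graph with $\Delta\ge6$ and add a disjoint triangle with $\Delta+3$ edges, divided as evenly as possible among its three sides.

\item We have not settled Conjecture~\ref{tcc} for $\mu=1$ or $\mu=2$. The case $\mu=2$ also implies weak TCC. It would follow from the proof of Theorem~\ref{mult} if conclusion (i) of Lemma~\ref{reserve} could be achieved with two new colors instead of three.

\item The theorem of Reed and Seymour \cite{rs} covers line graphs of multigraphs. Does Theorem~\ref{hadwiger} extend to multigraphs? Since $T(G)$ contains the line graph of $G$, their theorem and the last corollary give a positive answer under the hypothesis of that corollary.
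\end{enumerate}

\begin{thebibliography}{99}

\bibitem{alon}
N. Alon: \textit{The strong chromatic number of a graph}, Random Structures Algorithms 3 (1992), 1--7.

\bibitem{as}
N. Alon and J. H. Spencer: \textit{The Probabilistic Method}, fourth edition, Wiley, 2016.

\bibitem{bcfn}
M. Basavaraju, L. S. Chandran, M. C. Francis and A. Naskar: \textit{Weakening Total Coloring Conjecture: Weak TCC and Hadwiger's Conjecture on Total Graphs}, arXiv:2107.09994, 2021.

\bibitem{behzad}
M. Behzad: \textit{Graphs and Their Chromatic Numbers}, Ph.D. thesis, Michigan State University, 1965.

\bibitem{bcc}
M. Behzad, G. Chartrand and J. K. Cooper, Jr.: \textit{The colour numbers of complete graphs}, J. London Math. Soc. 42 (1967), 226--228.

\bibitem{ccj}
Y. Cao, G. Chen and G. Jing: \textit{A note on Goldberg's conjecture on total chromatic numbers}, J. Graph Theory 100 (2022); arXiv:2109.07610.

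\bibitem{cjz}
G. Chen, G. Jing and W. Zang: \textit{Proof of the Goldberg--Seymour conjecture on edge-colorings of multigraphs}, J. Comb. Optim. 50 (2025), Article 23.

\bibitem{diestel}
R. Diestel: \textit{Graph Theory}, fourth edition, Springer, 2010.

\bibitem{gk}
R. Gajjala and A. Khan: \textit{Asymptotically optimal weighted edge colorings via local bin packing}, arXiv:2611.03190, 2026.

\bibitem{goldberg}
M. K. Goldberg: \textit{Edge-coloring of multigraphs: recoloring technique}, J. Graph Theory 8 (1984), 123--137.

\bibitem{gh}
R. E. Gomory and T. C. Hu: \textit{Multi-terminal network flows}, J. Soc. Indust. Appl. Math. 9 (1961), 551--570.

\bibitem{had}
H. Hadwiger: \textit{\"Uber eine Klassifikation der Streckenkomplexe}, Vierteljschr. Naturforsch. Ges. Z\"urich 88 (1943), 133--143.

\bibitem{haxell}
P. E. Haxell: \textit{A note on vertex list colouring}, Combin. Probab. Comput. 10 (2001), 345--347.

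\bibitem{hhj}
M. Henderson, A. J. W. Hilton and R. Mary Jeya Jothi: \textit{Bounds related to the edge-list chromatic and total chromatic numbers of a simple graph}, arXiv:2004.01848, 2020.

\bibitem{hoeffding}
W. Hoeffding: \textit{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{kayll}
P. M. Kayll: \textit{Asymptotics of the total chromatic number for multigraphs}, Australas. J. Combin. 19 (1999).

\bibitem{kos4}
A. V. Kostochka: \textit{The total coloring of a multigraph with maximal degree 4}, Discrete Math. 17 (1977), 161--163.

\bibitem{kosshannon}
A. V. Kostochka: \textit{An analogue of Shannon's estimate for complete colorings} (in Russian), Diskret. Analiz 30 (1977), 13--22.

\bibitem{kos5}
A. V. Kostochka: \textit{The total chromatic number of any multigraph with maximum degree five is at most seven}, Discrete Math. 162 (1996), 199--214.

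\bibitem{mr}
M. Molloy and B. Reed: \textit{A bound on the total chromatic number}, Combinatorica 18 (1998), 241--280.

\bibitem{openai}
OpenAI: \textit{A counterexample to Hadwiger's conjecture}, preprint, github.com/openai/math, 2026.

\bibitem{rs}
B. Reed and P. Seymour: \textit{Hadwiger's conjecture for line graphs}, European J. Combin. 25 (2004), 873--876.

\bibitem{rosenfeld}
M. Rosenfeld: \textit{On the total coloring of certain graphs}, Israel J. Math. 9 (1971), 396--402.

\bibitem{seymour}
P. D. Seymour: \textit{On multi-colourings of cubic graphs, and conjectures of Fulkerson and Tutte}, Proc. London Math. Soc. (3) 38 (1979), 423--460.

\bibitem{sstf}
M. Stiebitz, D. Scheide, B. Toft and L. M. Favrholdt: \textit{Graph Edge Coloring: Vizing's Theorem and Goldberg's Conjecture}, Wiley, 2012.

\bibitem{vijay}
N. Vijayaditya: \textit{On total chromatic number of a graph}, J. London Math. Soc. (2) 3 (1971), 405--408.

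\bibitem{vizing}
V. G. Vizing: \textit{Some unsolved problems in graph theory}, Russian Math. Surveys 23 (1968), 125--141.

\end{thebibliography}

\end{document}
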